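\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{Quantum metrics on $q$-deformed Gaussian algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $q$-Gaussian algebras, and their non-tracial relatives, the $q$-Araki--Woods algebras, deform the algebra of a free semicircular system. We prove that the number operator turns such a C$^\ast$-algebra with finitely many generators into a compact quantum metric space if and only if the vacuum state is a trace. In all other cases the state space has infinite diameter. We then show that the resulting spaces depend H\"older continuously on the deformation parameters in Latr\'emoli\`ere's quantum Gromov--Hausdorff propinquity, on every compact part of the range $|q_{ij}|<1$ and with constants independent of the number of generators. The main new tool is that cutting a tensor into two pieces distorts the deformed Fock norm by a bounded factor, whatever the lengths of the pieces.
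\end{abstract}

\maketitle

\section{Introduction}

The $q$-Gaussian algebras are generated by the field operators of the relations $\ell_i^\ast\ell_j-q\ell_j\ell_i^\ast=\delta_{ij}$, which pass from fermions at $q=-1$, through Voiculescu's free probability at $q=0$ \cite{Voiculescu85}, to bosons at $q=1$. Their Fock representation was constructed by Bo\.{z}ejko and Speicher \cite{BS91}, who later allowed a matrix $Q=(q_{ij})$ of parameters \cite{BS94}. Non-tracial versions go back to Shlyakhtenko \cite{Shlyakhtenko97} and Hiai \cite{Hiai03}; see \cite{BKM23} for the multi-parameter case.

How these algebras depend on $q$ is a recurring problem. For small $|q|$, the C$^\ast$-algebra of the creation operators was identified with the Cuntz--Toeplitz algebra in \cite{DykemaNica93, JSW94}, and Kuzmin \cite{Kuzmin23} extended this to all $|q|<1$ using classification theory. For the algebras of field operators, Guionnet and Shlyakhtenko \cite{GS14} obtained an isomorphism with the free case in a range of $q$ that shrinks as the number of generators grows. With infinitely many generators and $q\neq0$ there is no such isomorphism \cite{BCKW23}. On the full interval $(-1,1)$, Miyagawa \cite{Miyagawa23} proved that the norm of each fixed polynomial in $q$-Gaussians is continuous in $q$.

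In this article we consider the metric form of the problem. Building on work of Connes \cite{Connes89}, Rieffel \cite{Rieffel98, Rieffel04} called a unital C$^\ast$-algebra with a seminorm $L$ a \emph{compact quantum metric space} if
\[
d_L(\varphi,\psi):=\sup\{|\varphi(x)-\psi(x)| \mid x=x^\ast,\ L(x)\leq1\}
\]
is a metric for the weak$^\ast$-topology on its states. Such spaces can be compared by analogues of the Gromov--Hausdorff distance, and one can ask of any deformation whether it is continuous in this sense. The answer is known to be positive for quantum tori \cite{Rieffel04} and Podle\'s spheres \cite{AKK22}, and, at the undeformed parameter, for Hecke algebras of word-hyperbolic right-angled Coxeter groups \cite{KlissePerovic25}. For deformed Gaussian algebras the question is a natural instance of this programme rather than a named conjecture, and we know of no earlier answer to it.

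We write $A_{Q,\mu}$ for the C$^\ast$-algebra of fields, where the weights $\mu=(\mu_i)$ all equal $1$ precisely when the vacuum state is a trace. The number operator $N$ defines a seminorm $L_Q(x)=\|[N,x]\|$. Our first result decides when it gives a quantum metric.

\begin{introtheorem}[Theorem \ref{Dichotomy}] \label{IntroA}
Suppose that $\max_{i,j}|q_{ij}|<1$. Then $(A_{Q,\mu},L_Q)$ is a compact quantum metric space if and only if $\mu_i=1$ for all $i$. Otherwise, there is a state at infinite distance from the vacuum state.
\end{introtheorem}

For $Q=0$, the positive half goes back to Ozawa and Rieffel \cite{OzawaRieffel05}; see also \cite{AHP22}. In general it follows by combining their method with an estimate underlying the Haagerup inequalities of \cite{Bozejko99, Krolak00, Nou04}. We give a quantitative version, because it is needed for the main theorem. There we abbreviate $A_Q:=A_{Q,1}$ and write $\Lambda$ for the quantum Gromov--Hausdorff propinquity of \cite{Latremoliere16}.

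\begin{introtheorem}[Theorem \ref{Continuity}] \label{IntroB}
For every $0<\rho<1$ there is a constant $C$, independent of the number of generators, such that
\[
\Lambda\big((A_Q,L_Q),(A_{Q'},L_{Q'})\big)\leq C\max_{i,j}|q_{ij}-q'_{ij}|^{1/7}
\]
whenever all entries of $Q$ and $Q'$ lie in $[-\rho,\rho]$.
\end{introtheorem}

The last step of the proof follows Klisse and Perovi\'c \cite{KlissePerovic25}: one smooths by a completely positive multiplier, changes the parameter, and rescales. Their algebras act on one Hilbert space from the outset. Ours do not, and the identity map between two deformed Fock spaces is in general unbounded. We therefore construct unitaries between the Fock spaces under which all concatenation maps are Lipschitz functions of $Q$, uniformly in the number of particles. This rests on the following inequality for the Gram operators $G_n$ of the deformed inner products.

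\begin{introtheorem}[Lemma \ref{UpperBound} and Theorem \ref{Splitting}] \label{IntroC}
For every $0<\rho<1$ there are constants $\gamma,B>0$ such that
\[
\gamma\,G_a\otimes G_b\leq G_{a+b}\leq B\,G_a\otimes G_b
\]
for all $a,b\in\mathbb{N}$, whenever all entries of $Q$ lie in $[-\rho,\rho]$.
\end{introtheorem}

The upper bound is well known \cite{Bozejko99, Nou04}, and the lower bound for $a=1$ is due to Bo\.{z}ejko \cite{Bozejko98}. Iterating the latter gives a constant that decays exponentially in $\min\{a,b\}$. The point of Theorem \ref{IntroC} is that there is no decay at all.

\vspace{3mm}

\noindent\emph{Structure}. Section \ref{Prelim} fixes notation for deformed Fock spaces and quantum metrics. Section \ref{Metric} introduces the algebras and proves Theorem \ref{IntroA}. In Section \ref{Cont} we prove Theorem \ref{IntroC}, construct the unitaries, and deduce Theorem \ref{IntroB}. Section \ref{Final} lists what our arguments leave open.

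\section{Preliminaries} \label{Prelim}

\subsection{General Notation}

We put $\mathbb{N}:=\{0,1,2,\dots\}$ and $[n]:=\{1,\dots,n\}$. Inner products are linear in the first variable. Throughout, $0<\rho<1$ is fixed and
\[
B:=\prod_{k\geq1}(1-\rho^k)^{-1}=\sum_{s\geq0}p(s)\rho^s,
\]
where $p(s)$ is the number of partitions of $s$. The letter $C$ denotes constants that depend only on $\rho$ and may change from line to line.

\subsection{Deformed Fock Spaces}

Let $I$ be a non-empty finite set with an involution $i\mapsto\bar{\imath}$, possibly the identity. We denote by $\mathcal{Q}_\rho$ the convex set of real symmetric matrices $Q=(q_{ij})_{i,j\in I}$ with $q_{\bar{\imath}j}=q_{ij}$ and $|Q|:=\max_{i,j}|q_{ij}|\leq\rho$.

Let $H:=\mathbb{C}^I$. The space $H^{\otimes n}$ has a basis $(e_w)$ indexed by the words $w=w_1\cdots w_n$ in $I$. We write $\langle\cdot,\cdot\rangle_0$ for the inner product making this basis orthonormal, and $\|\cdot\|_0$ and $\dagger$ for the corresponding operator norm and adjoint. For $Q\in\mathcal{Q}_\rho$, let $T_k$ exchange the letters $w_k$ and $w_{k+1}$ and multiply by $q_{w_kw_{k+1}}$. These operators satisfy the braid relations, so reduced expressions define operators $T_\sigma$ for $\sigma\in S_n$. By \cite{BS94}, the operator
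\[
G_n:=\sum_{\sigma\in S_n}T_\sigma
\]
is positive and invertible. Let $H_n$ be $H^{\otimes n}$ with the inner product $\langle G_n\cdot,\cdot\rangle_0$. The \emph{Fock space} is $\F:=\bigoplus_{n\geq0}H_n$, where $H_0=\mathbb{C}\Omega$. We write $P_n$ for the projection onto $H_n$ and $N:=\sum_n nP_n$ for the \emph{number operator}.

Two symmetries will be used. The \emph{content} of a word is the multiset of its letters. Since $G_n$ preserves content, words of different content are orthogonal in $H_n$. Moreover, the antilinear involution $Je_{w_1\cdots w_n}:=e_{\bar w_n\cdots\bar w_1}$ commutes with $G_n$, and is therefore antiunitary on $H_n$.

For a word $w$ of length $n$ and $E\subseteq[n]$, let $w|E$ be the subword indexed by $E$, and put
\[
q_E(w):=\prod_{s<t,\ s\notin E,\ t\in E}q_{w_sw_t}.
\]
Let $\iota(E)$ be the number of factors in this product. Among the sets $E$ of a given cardinality, at most $p(s)$ have $\iota(E)=s$. Decomposing $S_{a+b}$ into cosets of $S_a\times S_b$ gives
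\begin{equation} \label{Factorization}
G_{a+b}=(G_a\otimes G_b)R_{a,b},\qquad\text{where}\quad R_{a,b}e_w:=\sum_{\#E=a}q_E(w)\,e_{w|E}\otimes e_{w|E^c}.
\end{equation}
Let $m_{a,b}\colon H_a\otimes H_b\to H_{a+b}$ be concatenation, that is, the identity map of the underlying vector space. By \eqref{Factorization}, its adjoint is $R_{a,b}$. In particular, $R_{a,b}=m_{a,b}^\ast m_{a,b}$ is a positive operator on $H_a\otimes H_b$.

The next lemma is known \cite{Bozejko98, Bozejko99, Nou04}. We include the argument, which uses an identity going back to Zagier \cite{Zagier92}.

\begin{lemma} \label{UpperBound}
For $Q\in\mathcal{Q}_\rho$ and $a,b\in\mathbb{N}$ we have $\|m_{a,b}\|\leq B^{1/2}$. Furthermore, $\|m_{1,b}^{-1}\|\leq B$ and $\|m_{a,1}^{-1}\|\leq B$.
\end{lemma}

\begin{proof}
The norm of the positive operator $R_{a,b}$ is its spectral radius, which is at most $\|R_{a,b}\|_0\leq\sum_E\rho^{\iota(E)}\leq B$.

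Put $D_k:=T_1\cdots T_k$ and $D_0:=1$, so that $R_{1,b}=\sum_{k=0}^bD_k$. The braid relations give $D_kD_b=T_1D_bD_{k-1}$ for $1\leq k\leq b$, and hence
\[
R_{1,b}(1-D_b)=(1-T_1D_b)(R_{1,b-1}\otimes1).
\]
By induction, $\|R_{1,b}^{-1}\|_0\leq\prod_{k=1}^b(1+\rho^k)(1-\rho^{k+1})^{-1}\leq B^2$. So the spectrum of $R_{1,b}$ lies in $[B^{-2},B]$, which gives $\|m_{1,b}^{-1}\|\leq B$. Conjugating with $J$ gives the last claim.
\end{proof}

For $\xi\in H_n$, the \emph{creation operator} $\ell(\xi)\eta:=\xi\otimes\eta$ is thus bounded on $\F$. The operators $\ell_i:=\ell(e_i)$ satisfy
\begin{equation} \label{Relations}
\ell_i^\ast\ell_j=\delta_{ij}+q_{ij}\ell_j\ell_i^\ast .
\end{equation}
Let $\mathcal{T}_Q$ be the C$^\ast$-algebra that they generate. We will need a standard Wold decomposition.

\begin{lemma} \label{Wold}
Let $K=\bigoplus_{n\geq0}K_n$ be a Hilbert space with $\dim K_n<\infty$, and let $(v_i)_{i\in I}$ be bounded operators that satisfy \eqref{Relations} and map $K_n$ into $K_{n+1}$. Then $(v_i)_{i\in I}$ is unitarily equivalent to a multiple of $(\ell_i)_{i\in I}$.
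\end{lemma}

\begin{proof}
Put $M:=\bigcap_i\ker v_i^\ast$ and $v_w:=v_{w_1}\cdots v_{w_n}$. Since $K_n=(M\cap K_n)\oplus\sum_iv_iK_{n-1}$, the spaces $v_wM$ span a dense subspace. Moving all adjoints to the right by means of \eqref{Relations} shows that $\langle v_w\xi,v_{w'}\eta\rangle=\langle e_w,e_{w'}\rangle\langle\xi,\eta\rangle$ for $\xi,\eta\in M$. So $e_w\otimes\xi\mapsto v_w\xi$ defines the required unitary $\F\otimes M\to K$.
\end{proof}

\subsection{Compact Quantum Metric Spaces}

Let $A$ be a unital C$^\ast$-algebra. Let $L$ be a seminorm on its self-adjoint part, with values in $[0,\infty]$, dense domain and kernel $\mathbb{R}1$. Put $\mathcal{L}_1(A,L):=\{x=x^\ast\mid L(x)\leq1\}$, and fix a state $\varphi$. By \cite[Proposition 1.3]{OzawaRieffel05}, the pair $(A,L)$ is a compact quantum metric space if and only if $\mathcal{L}_1(A,L)\cap\ker\varphi$ is totally bounded. In that case $d_L$ is bounded.

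A compact quantum metric space is \emph{Leibniz} if $L$ is lower semi-continuous and takes values at most $L(x)\|y\|+\|x\|L(y)$ on the real and imaginary parts of $xy$, for self-adjoint $x,y$. Latr\'emoli\`ere's \emph{propinquity} $\Lambda$ is a pseudometric on such spaces, which vanishes exactly when there is a $\ast$-isomorphism preserving the seminorms \cite[Theorem 5.13]{Latremoliere16}. If $A$ and $A'$ are unital C$^\ast$-subalgebras of one C$^\ast$-algebra, then the inclusions form a bridge with pivot $1$, whose height is zero. The definition of $\Lambda$ in \cite[Definition 4.2]{Latremoliere16} then gives
\begin{equation} \label{Bridge}
\Lambda\big((A,L),(A',L')\big)\leq\operatorname{Haus}\big(\mathcal{L}_1(A,L),\mathcal{L}_1(A',L')\big),
\end{equation}
where the Hausdorff distance is taken in the operator norm.

\section{Deformed Gaussian Algebras as Compact Quantum Metric Spaces} \label{Metric}

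\begin{definition}
Let $Q\in\mathcal{Q}_\rho$, and let $\mu=(\mu_i)_{i\in I}$ be positive numbers with $\mu_{\bar{\imath}}=\mu_i^{-1}$. Put $c_i:=\ell_i+\mu_i\ell_{\bar{\imath}}^\ast$, so that $c_i^\ast=\mu_ic_{\bar{\imath}}$. We write $A_{Q,\mu}$ for the unital C$^\ast$-algebra generated by the $c_i$, and $\varphi:=\langle\cdot\,\Omega,\Omega\rangle$ for its \emph{vacuum state}.
\end{definition}

If the involution is trivial and $q_{ij}=q$, this is the $q$-Gaussian C$^\ast$-algebra with $\#I$ generators. We have $\varphi(c_i^\ast c_i)=1$ and $\varphi(c_ic_i^\ast)=\mu_i^2$, so $\varphi$ can only be a trace if $\mu=1$. In that case it is one \cite{BS94}.

Define the \emph{Wick products} by linear extension of
\begin{equation} \label{Wick}
W(e_w):=\sum_{E\subseteq[n]}q_E(w)\prod_{s\in E}\ell_{w_s}\prod_{s\notin E}\mu_{w_s}\ell_{\bar w_s}^\ast ,
\end{equation}
where $n$ is the length of $w$ and both products are in increasing order of $s$; compare \cite{BKS97, Krolak00}. Clearly $W(\xi)\Omega=\xi$. Commuting $\ell_{\bar{\imath}}^\ast$ through the creation operators in \eqref{Wick} gives
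\[
c_iW(e_w)=W(e_{iw})+\mu_iW(\ell_{\bar{\imath}}^\ast e_w).
\]
Hence $W$ maps $\bigoplus_{k\leq n}H_k$ bijectively onto the polynomials of degree at most $n$ in the $c_i$.

For $x\in\mathcal{T}_Q$ and $s\in\mathbb{R}$, put $\alpha_s(x):=e^{\mathrm{i}sN}xe^{-\mathrm{i}sN}$ and
\[
L_Q(x):=\sup_{s\neq0}|s|^{-1}\|\alpha_s(x)-x\|.
\]
This seminorm is lower semi-continuous and satisfies the Leibniz inequality. It equals $\|[N,x]\|$ on polynomials in the $\ell_i$ and $\ell_i^\ast$. We say that $x$ has \emph{weight} $k$ if $\alpha_s(x)=e^{\mathrm{i}ks}x$ for all $s$; then $L_Q(x)=|k|\|x\|$. Applying $\alpha_s(x)-x$ to $\Omega$ and using Fatou's lemma, we obtain
\begin{equation} \label{Sobolev}
\sum_{n\geq1}n^2\|P_nx\Omega\|^2\leq L_Q(x)^2 .
\end{equation}

\begin{theorem} \label{Dichotomy}
Let $Q\in\mathcal{Q}_\rho$. Then the following statements hold:
\begin{enumerate}
\item If $\mu=1$, then $(A_{Q,\mu},L_Q)$ is a Leibniz compact quantum metric space.
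\item If $\mu\neq1$, then $A_{Q,\mu}$ has a state $\psi$ with $d_{L_Q}(\varphi,\psi)=\infty$.
\end{enumerate}
\end{theorem}

\subsection{The Tracial Case}

In this subsection $\mu=1$. As in \cite{Nou04}, we split Wick products according to the number of creation operators. Let
\[
M_a:=\bigoplus_{l\geq0}m_{a,l}\colon H_a\otimes\F\to\F .
\]
For $\zeta\in H_a\otimes H_b$, define $\theta(\zeta)\colon H_b\to H_a$ by linear extension of $\theta(\xi\otimes\eta):=\langle\cdot,J\eta\rangle\xi$. Its Hilbert--Schmidt norm is $\|\zeta\|$, and
\[
M_a(\theta(\xi\otimes\eta)\otimes1)M_b^\ast=\ell(\xi)\ell(J\eta)^\ast .
\]
Thus, for $\xi\in H_n$, formula \eqref{Wick} reads
\begin{equation} \label{Blocks}
W(\xi)=\sum_{a+b=n}W_{a,b}(\xi),\qquad W_{a,b}(\xi):=M_a\big(\theta(m_{a,b}^\ast\xi)\otimes1\big)M_b^\ast .
\end{equation}
The operator $W_{a,b}(\xi)$ has weight $a-b$, and Lemma \ref{UpperBound} gives
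\begin{equation} \label{HaagerupType}
\|W_{a,b}(\xi)\|\leq B^{3/2}\|\xi\|.
\end{equation}
In particular $\|P_kW(\xi)P_l\|\leq B^{3/2}\|\xi\|$, which is the Haagerup-type condition of \cite{OzawaRieffel05}. Since $W(\xi)^\ast$ is a polynomial in the $c_i$ that maps $\Omega$ to $J\xi$, we also have $W(\xi)^\ast=W(J\xi)$.

The multipliers that we use are the second quantizations of scalars. They were defined on the Gaussian algebras in \cite{BKS97} and, for constant $Q$, extended to $\mathcal{T}_Q$ in \cite{Wasilewski17}.

\begin{lemma} \label{Multiplier}
For $0\leq r<1$ there is a unital completely positive map $\Phi_r$ on $\mathcal{T}_Q$ with
\[
\Phi_r(\ell(\xi)\ell(\eta)^\ast)=r^{a+b}\ell(\xi)\ell(\eta)^\ast\qquad(\xi\in H_a,\ \eta\in H_b).
\]
It satisfies $L_Q(\Phi_r(x))\leq L_Q(x)$, and $\Phi_r(x)\to x$ as $r\to1$, for all $x\in\mathcal{T}_Q$. For $x\in A_Q$, we have $\Phi_r(x)=\sum_nr^nW(P_nx\Omega)$.
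\end{lemma}

\begin{proof}
Let $\widetilde\F$ be the Fock space for the index set $I\times\{1,2\}$ and the parameters $q_{(i,k),(j,l)}:=q_{ij}$. The operators $v_i:=r\ell_{(i,1)}+\sqrt{1-r^2}\,\ell_{(i,2)}$ satisfy \eqref{Relations}. By Lemma \ref{Wold}, there is a $\ast$-homomorphism $\pi$ on $\mathcal{T}_Q$ with $\pi(\ell_i)=v_i$. Let $V\colon\F\to\widetilde\F$ be the isometry induced by $i\mapsto(i,1)$. Then $v_i^\ast V=rV\ell_i^\ast$, so $\Phi_r:=V^\ast\pi(\cdot)V$ satisfies the displayed formula.

The operators $\ell(\xi)\ell(\eta)^\ast$ span a dense subspace of $\mathcal{T}_Q$. Hence the contractions $\Phi_r$ commute with each $\alpha_s$ and converge pointwise to the identity. The last formula holds for polynomials, and both sides are continuous in $x$ by \eqref{HaagerupType}.
\end{proof}

\begin{proposition} \label{Smoothing}
For $Q\in\mathcal{Q}_\rho$, $x\in A_Q$ and $0\leq r<1$,
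\[
\|x-\Phi_r(x)\|\leq C(1-r)^{1/4}L_Q(x).
\]
In particular, $\|x-\varphi(x)1\|\leq CL_Q(x)$.
\end{proposition}

\begin{proof}
We may assume that $L_Q(x)\leq1$. Put $t:=1-r$ and $\xi_n:=P_nx\Omega$. For $r<r'<1$, let $z:=\Phi_{r'}(x)-\Phi_r(x)$, so that $L_Q(z)\leq2$. By \eqref{Blocks}, $z$ is an absolutely convergent sum $\sum_{k\in\mathbb{Z}}z_k$, where $z_k$ has weight $k$ and involves at most one block of each $W(\xi_n)$. By \eqref{HaagerupType}, \eqref{Sobolev} and the Cauchy--Schwarz inequality,
\[
\|z_k\|\leq B^{3/2}\sum_{n\geq1}\min\{1,nt\}\|\xi_n\|\leq B^{3/2}\Big(\sum_{n\geq1}\min\{n^{-2},t^2\}\Big)^{1/2}\leq B^{3/2}\sqrt{3t}.
\]

For $0<h\leq1$, let $F(s):=h^{-1}\max\{0,1-|s|/h\}$. The numbers $\widehat F(k):=\int F(s)e^{\mathrm{i}ks}\,ds$ are non-negative, and their sum is $2\pi F(0)=2\pi/h$. Since $\int F=1$, we get
\[
\|z\|\leq\Big\|\int F(s)(z-\alpha_s(z))\,ds\Big\|+\Big\|\sum_k\widehat F(k)z_k\Big\|\leq2h+2\pi B^{3/2}\frac{\sqrt{3t}}{h}.
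\]
Choose $h=t^{1/4}$ and let $r'\to1$. The last claim is the case $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dichotomy} (1)]
The seminorm is finite on polynomials, and its kernel consists of the scalars by Proposition \ref{Smoothing}. Let $x\in\mathcal{L}_1(A_Q,L_Q)\cap\ker\varphi$. By \eqref{Sobolev} and \eqref{HaagerupType}, we have $\|W(P_nx\Omega)\|\leq2B^{3/2}$ for all $n$. So, for fixed $r$, the series for $\Phi_r(x)$ converges uniformly in $x$, and its terms lie in bounded subsets of finite-dimensional spaces. Thus the elements $\Phi_r(x)$ form a totally bounded set. By Proposition \ref{Smoothing}, so do the elements $x$.
\end{proof}

\subsection{The Non-Tracial Case}

\begin{proof}[Proof of Theorem \ref{Dichotomy} (2)]
Choose $i$ with $\nu:=\mu_i<1$. Then $\bar{\imath}\neq i$. Put
\[
q:=q_{ii}=q_{i\bar{\imath}}=q_{\bar{\imath}\bar{\imath}},\qquad u:=\sqrt{1-q}\,\ell_i,\qquad v:=\sqrt{1-q}\,\ell_{\bar{\imath}},
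\]
so that $v^\ast u=quv^\ast$. By Lemma \ref{Wold}, applied to a single index, each of $u$ and $v$ is a multiple of the weighted shift with weights $(1-q^s)^{1/2}$, $s\geq1$. A product of factors $1-q^s$ with distinct $s\geq 1$ is at most $B$. Hence all powers of $u$ and $v$ have norm at most $B^{1/2}$. Moreover, for $n\leq n'$ we can write $u^{\ast n}u^{n'}=u^{n'-n}X$ with a diagonal operator $X$ of norm at most $B$. It follows that
\[
\|(u^nv)^\ast(u^{n'}v)\|=|q|^{n'-n}\|u^{n'-n}v^\ast Xv\|\leq C\rho^{n'-n}.
\]
The row $(u^nv)_{n\geq0}$ is therefore bounded. For every finite set $S\subseteq\mathbb{N}$ and all bounded operators $y_n$, this gives
\begin{equation} \label{Row}
\Big\|\sum_{n\in S}u^nvy_n\Big\|\leq C\sqrt{\#S}\,\max_{n\in S}\|y_n\|.
\end{equation}

Now consider $x_n:=(1-q)^n\nu^nW(e_i^{\otimes n}\otimes e_{\bar{\imath}}^{\otimes n})\in A_{Q,\mu}$. In \eqref{Wick}, collect the sets $E$ that omit $j$ of the first $n$ positions and contain $k$ of the last $n$. We obtain
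\[
x_n=\sum_{j,k=0}^n\binom{n}{j}_q\binom{n}{k}_qq^{jk}\nu^{j+k}\,u^{n-j}v^kv^{\ast j}u^{\ast(n-k)},
\]
where the Gaussian binomial coefficients have modulus at most $B$. The $(j,k)$-term has weight $2(k-j)$, and its adjoint is the $(k,j)$-term. So $X_M:=\sum_{n=1}^Mx_n$ is self-adjoint, and $\varphi(X_M)=0$.

Fix $j<k$. By \eqref{Row}, the sum over $n\leq M$ of the $(j,k)$-terms has norm at most $C\nu^{j+k}\sqrt M$. Taking adjoints gives the same bound for $j>k$, and the terms with $j=k$ commute with $N$. Hence
\[
L_Q(X_M)\leq C\sqrt M\sum_{j,k\geq0}|k-j|\nu^{j+k},
\]
and the series converges.

Let $\psi$ be a weak$^\ast$-cluster point, as $l\to\infty$, of the vector states given by the normalizations of $e_i^{\otimes l}$. Since $v^\ast$ annihilates all tensor powers of $e_i$, only the term $j=k=0$ contributes to $\psi(x_n)$. Therefore
\[
\psi(x_n)=\lim_{l\to\infty}\prod_{s=l-n+1}^l(1-q^s)=1 .
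\]
So $\psi(X_M)-\varphi(X_M)=M$, while $L_Q(X_M)=O(\sqrt M)$. This proves that $d_{L_Q}(\varphi,\psi)=\infty$.
\end{proof}

\section{Continuity in the Quantum Gromov--Hausdorff Propinquity} \label{Cont}

\subsection{Splitting the Fock Space}

The following theorem is the lower bound in Theorem \ref{IntroC}. The idea is that moving one more letter to the left of the cut changes $R_{a,b}$ by a similarity and an error of order $\rho^a$. Similarities do not affect the spectrum, and the errors are summable.

\begin{theorem} \label{Splitting}
There is a constant $0<\gamma\leq1$, depending only on $\rho$, such that $\|m_{a,b}^{-1}\|\leq\gamma^{-1/2}$ for all $Q\in\mathcal{Q}_\rho$ and $a,b\in\mathbb{N}$.
\end{theorem}

\begin{proof}
Let $\gamma_a\leq1$ be the infimum, over $b\in\mathbb{N}$, of the smallest eigenvalue of $R_{a,b}$. We have to bound $\gamma_a$ from below. Lemma \ref{UpperBound} gives $G_{a+b}\geq B^{-2a}(1\otimes G_b)$ and $G_a\leq B^a$, whence
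\begin{equation} \label{Crude}
\gamma_a\geq B^{-3a}.
\end{equation}

Fix $a,b\geq1$, and consider the Hilbert space $K:=H_1\otimes H_a\otimes H_b$. Computing $(1\otimes G_a\otimes G_b)^{-1}G_{1+a+b}$ in two ways from \eqref{Factorization} gives
\begin{equation} \label{Coassociativity}
VR_{a+1,b}=(1\otimes R_{a,b})R_{1,a+b},\qquad\text{where }V:=R_{1,a}\otimes1 .
\end{equation}
On $K$, the operator $1\otimes R_{a,b}$ is bounded below by $\gamma_a$, and $\|V^{-1}\|\leq B^2$. Separating the terms $k\leq a$ in $R_{1,a+b}=\sum_kT_1\cdots T_k$, we write
\[
R_{1,a+b}=V+X,\qquad X:=T_1\cdots T_{a+1}(1\otimes R_{1,b-1}),
\]
where $R_{1,b-1}$ acts on the last $b$ letters.

\vspace{2mm}

\emph{Claim.} The norm of $X$ on $K$ is at most $B^{5/2}\rho^{a+1}$.

\emph{Proof of the Claim:} The operator $X$ is the composition
\begin{align*}
K&\longrightarrow H_{a+1}\otimes H_b\longrightarrow H_{a+1}\otimes H_1\otimes H_{b-1}\longrightarrow H_1\otimes H_{a+1}\otimes H_{b-1}\\
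&\longrightarrow H_1\otimes H_a\otimes H_1\otimes H_{b-1}\longrightarrow K
\end{align*}
of the maps induced by $m_{1,a}$, $m_{1,b-1}^\ast$, $T_1\cdots T_{a+1}$, $m_{a,1}^{-1}$ and $m_{1,b-1}$. The third map flips the first two tensor factors and multiplies by a product of $a+1$ entries of $Q$. This product depends only on the contents of the two factors. Since different contents are orthogonal, the third map has norm at most $\rho^{a+1}$. By Lemma \ref{UpperBound}, the other four have norms at most $B^{1/2}$, $B^{1/2}$, $B$ and $B^{1/2}$. This proves the claim.

\vspace{2mm}

Put $\varepsilon_a:=B^{9/2}\rho^{a+1}$, and suppose that $\varepsilon_a<1$. By \eqref{Coassociativity},
\[
VR_{a+1,b}V^{-1}=(1\otimes R_{a,b})(1+XV^{-1}).
\]
The right-hand side is bounded below on $K$ by $\gamma_a(1-\varepsilon_a)$, so all eigenvalues of $R_{a+1,b}$ have at least this modulus. These eigenvalues are positive, and $R_{a+1,0}=1$. Therefore $\gamma_{a+1}\geq(1-\varepsilon_a)\gamma_a$.

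Choose $a_0\geq1$ with $\varepsilon_{a_0}<1$. Together with \eqref{Crude}, we obtain
\[
\gamma_a\geq\gamma:=B^{-3a_0}\prod_{k\geq a_0}(1-\varepsilon_k)>0\qquad\text{for all }a. \qedhere
\]
\end{proof}

\subsection{Transporting the Fock Space}

Fix $Q,Q'\in\mathcal{Q}_\rho$, and put $\delta:=|Q-Q'|$. Objects associated with $Q'$ carry a prime. We join the two matrices by the path $Q_t:=(1-t)Q+tQ'$, $0\leq t\leq1$, and denote derivatives along it by a dot.

\begin{lemma} \label{Derivative}
For all $a,b\in\mathbb{N}$ and $0\leq t\leq1$, the map $\dot R_{a,b}\colon H_{a+b}\to H_a\otimes H_b$ has norm at most $C\delta$ with respect to the inner products given by $Q_t$.
\end{lemma}

\begin{proof}
Fix $E\subseteq[a+b]$ with $\#E=a$ and $s:=\iota(E)\geq1$. Cut $[a+b]$ into maximal intervals contained in $E$ or in $E^c$, and let $n_1,\dots,n_d$ be their lengths. If there are $k$ places at which an interval of $E^c$ is directly followed by an interval of $E$, then $s\geq k(k+1)/2$ and $d\leq2k+2$. Hence $d\leq2+2\sqrt{2s}$.

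The map $e_w\mapsto\dot q_E(w)\,e_{w|E}\otimes e_{w|E^c}$ is a composition of four maps:
\begin{enumerate}
\item the identity $H_{a+b}\to H_{n_1}\otimes\cdots\otimes H_{n_d}$, which has norm at most $\gamma^{-d/2}$ by Theorem \ref{Splitting};
\item multiplication by $\dot q_E(w)$, which depends only on the contents of the $d$ pieces, and so has norm at most $\delta s\rho^{s-1}$;
\item a permutation of the $d$ tensor factors, which is unitary;
\item concatenation into $H_a\otimes H_b$, which has norm at most $B^{d/2}$.
\end{enumerate}
The set with $\iota(E)=0$ does not contribute to $\dot R_{a,b}$. Summing over the other sets gives
\[
\|\dot R_{a,b}\|\leq\delta\sum_{s\geq1}p(s)\,s\,\rho^{s-1}(B/\gamma)^{1+\sqrt{2s}} .
\]
The series converges, since $\sum_sp(s)z^s$ has radius of convergence $1$.
\end{proof}

We now integrate this estimate by parallel transport along the path.

\begin{proposition} \label{Transport}
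There are unitaries $U_n\colon H_n\to H_n'$ that commute with $J$, with $U_0$ and $U_1$ the identity maps, such that
\[
\big\|U_{a+b}^\ast\,m'_{a,b}\,(U_a\otimes U_b)-m_{a,b}\big\|\leq C\delta\qquad\text{for all }a,b\in\mathbb{N}.
\]
\end{proposition}

\begin{proof}
Put $Z_n:=G_n^{-1}\dot G_n$, and let $U_n(t)$ be the solution of
\[
\dot U_n=-\tfrac12Z_nU_n,\qquad U_n(0)=1,
\]
on the finite-dimensional space $H^{\otimes n}$. Since $G_nZ_n=Z_n^\dagger G_n=\dot G_n$, the operator $U_n^\dagger G_nU_n$ is constant in $t$. So $U_n(t)$ is a unitary from the inner product given by $Q$ to the one given by $Q_t$. It commutes with $J$ because $Z_n$ does. For $n\leq1$ we have $Z_n=0$.

By \eqref{Factorization}, $G_{a+b}=R_{a,b}^\dagger(G_a\otimes G_b)$. Differentiating this identity yields
\[
Y_{a,b}:=Z_{a+b}-Z_a\otimes1-1\otimes Z_b=G_{a+b}^{-1}\dot R_{a,b}^\dagger(G_a\otimes G_b).
\]
The right-hand side is the Hilbert space adjoint of the map in Lemma \ref{Derivative}. So $Y_{a,b}\colon H_a\otimes H_b\to H_{a+b}$ has norm at most $C\delta$ for the inner products given by $Q_t$. Finally,
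\[
\frac{d}{dt}\Big(U_{a+b}^{-1}(U_a\otimes U_b)\Big)=\tfrac12U_{a+b}^{-1}Y_{a,b}(U_a\otimes U_b),
\]
and this has norm at most $C\delta$ for the inner products given by $Q$. Concatenation is the identity map of the underlying spaces, so integrating over $[0,1]$ proves the claim with $U_n:=U_n(1)$.
\end{proof}

Let $U:=\bigoplus_nU_n\colon\F\to\F'$. This unitary intertwines the number operators.

\begin{proposition} \label{WickTransport}
Let $\mu=1$. For all $a,b\in\mathbb{N}$ and $\xi\in H_{a+b}$,
\[
\big\|U^\ast W'_{a,b}(U\xi)U-W_{a,b}(\xi)\big\|\leq C\delta\|\xi\|.
\]
\end{proposition}

\begin{proof}
Put $\widetilde m_{a,b}:=U_{a+b}^\ast m'_{a,b}(U_a\otimes U_b)$ and $\widetilde M_a:=\bigoplus_l\widetilde m_{a,l}$. Since $U_b$ commutes with $J$, we have $\theta'((U_a\otimes U_b)\zeta)=U_a\theta(\zeta)U_b^\ast$. Hence \eqref{Blocks} gives
\[
U^\ast W'_{a,b}(U\xi)U=\widetilde M_a\big(\theta(\widetilde m_{a,b}^\ast\xi)\otimes1\big)\widetilde M_b^\ast .
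\]
The maps $\widetilde M_a$, $\widetilde m_{a,b}$ and $\widetilde M_b$ have norm at most $B^{1/2}$. By Proposition \ref{Transport}, they are within $C\delta$ of $M_a$, $m_{a,b}$ and $M_b$, respectively. Replacing them one at a time gives the estimate.
\end{proof}

\begin{remark}
The case $a=1$, $b=0$ says that $\|U^\ast\ell_i'U-\ell_i\|\leq C|Q-Q'|$. Consequently, the norm of any polynomial in the $\ell_i$ and $\ell_i^\ast$, with coefficients in any C$^\ast$-algebra, is a Lipschitz function on $\mathcal{Q}_\rho$. This sharpens the continuity of norms proved in \cite{Miyagawa23}.
\end{remark}

\subsection{H\"older Continuity}

\begin{theorem} \label{Continuity}
For all $Q,Q'\in\mathcal{Q}_\rho$,
\[
\Lambda\big((A_Q,L_Q),(A_{Q'},L_{Q'})\big)\leq C|Q-Q'|^{1/7}.
\]
\end{theorem}

\begin{proof}
We may assume that $\delta>0$. Represent $A_{Q'}$ on $\F$ by conjugating with $U$. We show that every $x\in\mathcal{L}_1(A_Q,L_Q)$ lies within $C\delta^{1/7}$ of $U^\ast\mathcal{L}_1(A_{Q'},L_{Q'})U$. The estimate of Proposition \ref{WickTransport} is symmetric under replacing $(Q,Q',U)$ by $(Q',Q,U^\ast)$, so the theorem then follows from \eqref{Bridge}.

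Both sets are invariant under adding real scalars, so we may assume that $\varphi(x)=0$. Then $\|x\|\leq C$ by Proposition \ref{Smoothing}. Put $\xi_n:=P_nx\Omega$, let $0<t\leq1$ and $r:=1-t$, and define
\[
y:=\sum_{n\geq1}r^nW'(U\xi_n)\in A_{Q'} .
\]
Since $x$ is self-adjoint, we have $J\xi_n=\xi_n$, and so $y$ is self-adjoint as well. By Lemma \ref{Multiplier},
\[
U^\ast yU-\Phi_r(x)=\sum_{n\geq1}r^n\sum_{a+b=n}\big(U^\ast W'_{a,b}(U\xi_n)U-W_{a,b}(\xi_n)\big).
\]
Each inner summand has a weight of modulus at most $n$, and norm at most $C\delta\|\xi_n\|$ by Proposition \ref{WickTransport}. Using \eqref{Sobolev}, we see that the norm and the seminorm of $U^\ast yU-\Phi_r(x)$ are both bounded by
\[
C\delta\sum_{n\geq1}n(n+1)r^n\|\xi_n\|\leq C\delta\Big(\sum_{n\geq1}(n+1)^2r^{2n}\Big)^{1/2}\leq C\delta t^{-3/2}=:\varepsilon .
\]
Here the seminorm is given by the formula defining $L_Q$, which makes sense for all bounded operators on $\F$.

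As $L_Q(\Phi_r(x))\leq1$ and $U$ intertwines the number operators, it follows that $L_{Q'}(y)\leq1+\varepsilon$. Thus $(1+\varepsilon)^{-1}y\in\mathcal{L}_1(A_{Q'},L_{Q'})$. By Proposition \ref{Smoothing},
\[
\big\|x-(1+\varepsilon)^{-1}U^\ast yU\big\|\leq\|x-U^\ast yU\|+\varepsilon\|x\|\leq Ct^{1/4}+C\delta t^{-3/2}.
\]
Since $\delta<2$, we may choose $t:=(\delta/2)^{4/7}$. Both terms are then at most $C\delta^{1/7}$.
\end{proof}

\section{Final Remarks} \label{Final}

In this section the involution is trivial, $\#I\geq2$, and $q_{ij}=q$. We write $(A_q,L_q)$ for the corresponding space.

\subsection{Isometry Classes}

The curve $q\mapsto(A_q,L_q)$ is not constant. Indeed, for $q\geq0$ the element $x_q:=\sqrt{1-q}\,c_i$ satisfies
\[
\|x_q\|=2,\qquad L_q(x_q)\leq2,\qquad\varphi(x_q^2)=1-q .
\]
Suppose that $(A_q,L_q)$ were isometric to $(A_0,L_0)$ along a sequence $q\to1$. Transfer the elements $x_q$ and the vacuum traces to $A_0$, and pass to limits using Theorem \ref{Dichotomy}. This produces a non-zero self-adjoint $x\in A_0$ and a tracial state that vanishes on $x^2$. But $A_0$ is a reduced free product of algebras containing Haar unitaries, and is therefore simple \cite{Avitzour82}, a contradiction. By Theorem \ref{Continuity} and the intermediate value theorem, the curve thus meets a continuum of isometry classes. We have not been able to separate all of its points.

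\begin{question}
Does the isometry class of $(A_q,L_q)$ determine $q$ and $\#I$?
\end{question}

\subsection{The Modulus of Continuity and the Endpoints}

The exponent $1/7$ results from balancing Propositions \ref{Smoothing} and \ref{WickTransport}, and we do not claim that it is optimal. Our constants blow up as $\rho\to1$, so the arguments do not reach the bosonic and fermionic limits.

\begin{question}
Is $q\mapsto(A_q,L_q)$ locally Lipschitz for the propinquity? Does it have a limit as $q\to1$ or as $q\to-1$?
\end{question}

\end{document}
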